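# Theory of the evacuation from a room without visibility: the optimal crowd size and the cost of herding

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze a lattice gas for the evacuation of a dark room. The walkers search at random, follow the walls, exclude each other, and head for the door once somebody has found it. Simulations of one small room by Isobe, Helbing, and Nagatani indicated that the mean escape time is least at a finite number of people, and that a second exit helps little. We prove quantitative laws for both effects in large rectangular rooms, assuming uniform starting positions and no missteps after the door is known. The optimal number of walkers is $N_c+CN_c^{3/4}(1+o(1))$, where the jamming threshold $N_c$ is proportional to the linear size of the room and $C$ is explicit. With several doors, the mean escape time is, to leading order, the arithmetic mean of the single-door values. Extra doors then cannot beat the best single door, and they can do harm: in one example, a second door lengthens the mean escape time by the factor $81/64$.

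## I. Introduction

Driven many-particle models account for much of the behavior of escaping crowds, including clogging and herding [1]. For lattice models, the outflow of an existing jam has been calculated approximately [2,3], and single-file queues with exclusion have been solved exactly [4].

Without visibility, a search comes before the jam. Isobe, Helbing, and Nagatani [5] observed blindfolded students and simulated them on an $11\times14$ lattice. They found an optimal number of people, and only a small benefit from a second door when everybody turns to the door found first. The journal version adds a theoretical approach to the measured times. Later simulations varied the exits [6] and the grouping behavior [7]. Related trade-offs arise when searchers carry a prescribed cost [8] or are recruited to a congested food source [9]. To our knowledge, none of these works determines how the optimal crowd depends on the room, or gives a law for the effect of additional doors.

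In this study, we prove both laws for a lattice gas with exclusion, which is defined in Sec. II. Section III reduces the second phase of the evacuation exactly to a queue, controls the interactions during the search, and locates the optimum. Section IV treats any fixed number of doors.

Several tools are classical. The queue recursion is Lindley's [10], and its fluid approximation is well established [11,12]. Our reduction adapts a way of tracing delays known from packet networks [13,14]. The first discovery is an extreme first-passage problem [15].

## II. Lattice Gas Model

The room consists of the sites $(x,y)$ with $-a\le x\le b$ and $0\le y\le H$, where $a\le b$. Moves along the axes and diagonals are allowed. The outermost sites form the *wall*, and the other $A$ sites form the *interior*. The door is the wall site $(0,0)$. The *level* $d=\max(|x|,|y|)$ of a site is its distance from the door. We fix positive ratios $a:b:H$ and let $\ell=\max(b,H)$ grow.

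Each of the $N$ walkers has one turn per time step. Except for the exchanges in rule (3), nobody steps onto an occupied site.

1. The walkers start at independent uniform interior sites (coincidences are tolerated). Each draws one of eight headings uniformly.
2. An interior walker draws his step from a law that depends on his heading. The family of eight laws has the symmetry of the lattice. If the target is occupied, he stays or takes a free neighboring site, by any rule.
3. On reaching the wall, he chooses left or right by a fair coin. He then advances one wall site per step, and waits if that site is occupied. Two adjacent wall followers who face each other at the start of a step exchange places, which uses their turns.
4. At the first time $T$ at which the door is occupied, that walker leaves and the others hear him. From then on, each walker moves one level down on his turn, and leaves on reaching the door. Departures must be at least $\tau$ steps apart, where $\tau$ is a fixed positive integer. A walker may remain at his level only if a neighboring site one level down is occupied or, at level 1, if the door is not yet available.

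To keep all means finite for every rule in (2), the door is announced at time $\ell^2$ if nobody has found it.

Unless stated otherwise, we assume one of two cases:

- $\tau\ge2$, with an **arbitrary** order of turns, for example the random sequential order of Ref. [5];
- $\tau=1$, with turns taken in order of increasing level after time $T$.

Let $\mu$ be the mean step toward a given wall for a given heading. Let $v$ be the average of $\max(\mu,0)$ over the headings, and assume $v>0$. For the step law of Ref. [5] with bias $D$, rotated by $45^\circ$ for diagonal headings,
$$v=\tfrac18\left(\tfrac59+2\cdot\tfrac{23}{54}\right)D=\tfrac{19}{108}D .$$

The biased search, the wall following, and the acoustic signal come from Ref. [5]. We have specified the starting distribution, the head-on meetings, and the door time $\tau$. Rule (4) is an idealization, because informed walkers make no random missteps.

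We write $t_1<\dots<t_N$ for the escape times and $\bar t(N)=N^{-1}\sum_n\mathbb E\,t_n$ for their mean. The symbol $\tilde O(f)$ means $O(f)$ times a fixed power of $\ln\ell$, and "w.h.p." means with probability $1-O(\ell^{-10})$.

## III. Many-Particle Theory

### A. Results for one door

Away from the breakpoints $r=a,b,H$, the number of interior sites at level $r$ is $n(r)+O(1)$, where
$$n(r)=[\min(r,a)+\min(r,b)]\,\mathbf 1_{r<H}+\min(r,H)\,[\mathbf 1_{r<a}+\mathbf 1_{r<b}].$$
This function is linear and nondecreasing between breakpoints, and it jumps down at each of them. Put $b'=\min(b,H)$. The supremum $n_*$ of $n$ is approached as $r\uparrow r_*$, with slope $\sigma$, where
$$(r_*,n_*,\sigma)=\begin{cases}(\min(a,H),\ 4\min(a,H),\ 4)&\text{if }3a>2b',\\ (b',\ a+2b',\ 2)&\text{if }3a<2b'.\end{cases}$$

Let $m$ be the mean level of an interior site. Define the threshold, the load, and the backlog by
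$$N_c=\frac{A}{\tau n_*},\qquad \rho(r)=\frac{\tau N n(r)}{A},\qquad w(r)=\max_{0\le s\le r}\int_s^r(\rho-1).$$
The mean backlog $\Delta=A^{-1}\int_0^\ell w\,n\,dr$ increases with $N$ and vanishes exactly when $N\le N_c$.

**Theorem 1.** For $c_1\ell\le N\le c_2\ell$, with any fixed $c_1,c_2>0$,
$$\bar t(N)=m+\Delta+\tilde O(\sqrt\ell),\qquad \mathbb E\,t_N=\ell+w(\ell)+\tilde O(\sqrt\ell).$$

This does not yet locate the optimum, since the leading term is constant for $N\le N_c$.

**Theorem 2.** Let $3a\ne2b'$. Every minimizer $N^*$ of $\bar t(N)$ over all $N\ge1$ satisfies
$$N^*=N_c\,[1+(1+o(1))\,\varepsilon_*],\qquad 
\varepsilon_*=\frac{\sigma A^{1/2}}{n_*^{5/4}}\left(\frac{\pi\tau}{2v}\right)^{1/4}.$$
The minimal value is $m+(1+o(1))B$, where $B=\sqrt{\pi\tau n_*/(2v)}$.

Here $N_c$ is of order $\ell$ and $\varepsilon_*$ is of order $\ell^{-1/4}$. For a door in the middle of a wall, $N_c=\ell/(2\tau)+O(1)$. If the room is also square, then
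$$N^*=N_c+(1+o(1))\,(2\pi/v)^{1/4}N_c^{3/4}.$$

### B. The crowd after the discovery

Let $0=R_1\le\dots\le R_N$ be the levels at time $T$, so that $t_1=T$.

**Lemma 1.** For every configuration at time $T$,
$$t_n=\max(T+R_n,\ t_{n-1}+\tau).\tag{1}$$
For $\tau=1$ and an arbitrary order of turns, $t_n$ lies between the solutions of (1) for $\tau=1$ and $\tau=2$.

*Proof.* Clearly $t_n$ is at least the right-hand side of (1). Define the *phase* of a walker at the end of step $t$ as $t$ plus his level, and freeze it when he leaves. It rises by one when he fails to advance, and otherwise stays constant. Put $\tau'=\max(\tau,2)$.

We claim that if any walker ever has phase $u$, then somebody leaves during $(u-\tau',u]$. This is clear if he has already left. Otherwise, we show that some walker has phase $u-1$ or $u$ at the end of every later step up to $u-1$.

Suppose this holds after step $t\le u-2$. A phase $u-1$ becomes $u-1$ or $u$. A walker of phase $u$ is at level $u-t\ge2$. Either he advances, or another walker stands at level $u-t-1$ on his turn. That walker ends the step at level $u-t-1$ or $u-t-2$, hence with phase $u$ or $u-1$. This completes the induction.

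After step $u-1$, therefore, somebody has just left or somebody stands at level 1. In the latter case he leaves in step $u$, unless the door has been used during $(u-\tau,u]$. The claim follows.

Now take $u=\max(T+R_n,t_{n-1}+\tau')$ and suppose $t_n>u$. At least $n$ walkers have phase at most $u$ at time $T$. One of them leaves after $u$, so his phase passes through $u$. The claim gives a departure in $(t_{n-1},u]$, a contradiction.

If turns are taken by increasing level, the blocking walker has already had his turn and ends with phase exactly $u$. The argument then works with $\tau'=\tau$. ∎

The proof uses only the levels, so it applies to any floor plan. It also applies after an outside announcement, with $t_0=-\infty$. For $N=O(\ell)$, all escape times are thus $O(\ell^2)$, and events of probability $O(\ell^{-10})$ do not affect our estimates of means.

Iterating (1) gives
$$t_n=T+R_n+w_n,\qquad w_n=\max_{j\le n}\,[\tau(n-j)-(R_n-R_j)].\tag{2}$$
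Let $Z(s,r)$ count the walkers with level in $[s,r]$ at time $T$. For $r=R_n$,
$$\max_{s\le r}[\tau Z(s,r-1)-(r-s)]\le w_n\le\max_{s\le r}[\tau Z(s,r)-(r-s)].\tag{3}$$
For the lower bound, take the first $j$ with $R_j\ge s$ in (2).

### C. The search

In this subsection $c_1\ell\le N\le c_2\ell$. We let rules (1)–(3) run indefinitely, treating the door as an ordinary wall site, so that $T$ is a hitting time.

Give each walker in advance his own starting site, heading, step sequence, and coin. His *solitary path* $S_i(t)$ is the path he would follow alone. His *free path* $Y_i(t)$ also ignores the walls. These paths are independent for different walkers, and the uniform start gives
$$\mathbb P(Y_i(t)=z)\le1/A\quad\text{for every site }z.\tag{4}$$

Choose a horizon $h$ between $\sqrt\ell$ and $\sqrt\ell\ln^2\ell$, and tile the room with boxes of side $h$. By Bernstein's inequality, w.h.p. every block of $13\times13$ boxes contains at most $\ln^5\ell$ starting sites. Concentration bounds of this kind fail with probability smaller than any power of $\ell$, so we use them for all times, boxes, and intervals at once.

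Call $(i,j)$ a *contact* if, for some $t\le h$, the site $S_i(t)$ is interior and within distance $\ln^6\ell$ of $S_j(t)$. The box in which $j$ starts is then called *bad*.

**Lemma 2.**

(a) Among $K$ given boxes, w.h.p. only $\tilde O(1+K/\sqrt\ell)$ are bad. For fixed $p$, the probability that $p$ given boxes, mutually more than eight boxes apart, are all bad is $\tilde O(\ell^{-p/2})$.

(b) W.h.p., every walker who starts more than six boxes from all bad boxes follows his solitary path up to time $h$. He does so exactly in the interior, and with a lag of at most $\ln^5\ell$ along the wall.

*Proof.* (a) Condition on walker $j$ and use (4). The probability that $(i,j)$ is a contact and $j$ starts in a given box is at most $\beta=\tilde O(h^3/A^2)$. Thus $N^2\beta=\tilde O(\ell^{-1/2})$.

Disjoint pairs are independent. Hence the probability that the $K$ boxes carry $p$ disjoint contacts is at most $(N^2K\beta)^p/p!$. Both members of a contact start within $3h$ of its box, so boxes more than eight apart carry disjoint contacts. This proves the second statement. For the first, take $p=\lceil e^2N^2K\beta+\ln^2\ell\rceil$, and note that a fixed fraction of any set of boxes is so separated.

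(b) A wall follower who waits for an opposing follower exchanges places with him in the next step. Call a walker *on schedule* as long as he has suffered no other kind of obstruction. Before time $h$ he meets each opposing follower at most once, so his lag is at most $\ln^5\ell$.

Suppose a walker is thrown off schedule in step $t$ by one who is on schedule. If either was interior at time $t-1$, the two form a contact. Otherwise both were following the wall in the same sense. Their solitary paths are then $O(\ln^5\ell)$ apart along the wall, and this separation has been constant since the later one arrived there. One step before that arrival, the contact condition holds.

Consequently, anyone thrown off schedule is linked to a contact by a chain of distinct walkers, each thrown off earlier than the last. The $j$th event in the chain occurs within $h+2j$ of the first. Its participants therefore start within $3h+2j+2$ of the original walker. The bound on starting sites forces the chain to end within $\ln^5\ell$ links. The contact then makes a box within six boxes of his start bad. ∎

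From now on $h=\sqrt\ell\ln^2\ell$, unless stated otherwise. Let $\theta$ be the time at which a solitary walker reaches the door, and put
$$q(t)=\mathbb P(\theta\le t),\qquad V(N)=\sum_{t\le h}[1-q(t)]^N .$$

**Lemma 3.** W.h.p. $T\le h$, and $\mathbb E\,T=V(N)+\tilde O(1)$. Uniformly in the stated range of $N$,
$$V(N)=(1+o(1))\sqrt{\frac{\pi A}{2vN}},\qquad V'(N)=-(1+o(1))\frac{V(N)}{2N}.\tag{5}$$

*Proof.* Fix a step sequence and a coin. Let $M_t$ be the largest displacement toward the door's wall up to time $t\le h$. From height $y\ge1$, the wall is reached by time $t$ exactly when $y\le M_t$. For each such $y$, exactly one starting abscissa gives $\theta=t$. Therefore
$$\mathbb P(\theta=t)=\mathbb E M_t/A\le t/A.\tag{6}$$

Doob's inequality, applied for each heading, gives $\mathbb EM_t=vt+O(\sqrt t)$. Hence $Aq(t)=vt^2/2+O(t^{3/2})$. After rescaling $t$ by $\sqrt{A/N}$, dominated convergence turns the sums for $V$ and $V'$ into Gaussian integrals. This gives (5).

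To bound $T$, apply Lemma 2 with the shorter horizon $h_0=\sqrt\ell\ln\ell$. Choose 30 boxes along the door's wall, on one side of the door, spaced 30 boxes from the door and from each other. With probability $1-\tilde O(\ell^{-15})$, one of them is more than six boxes from every bad box.

In each chosen box, the expected number of solitary walkers who start there, reach the wall by time $h_0$, and turn toward the door is of order $\ln^2\ell$. So w.h.p. each box has such a walker. By Lemma 2(b), at time $h_0$ either the door has been found or some actual follower is approaching it from distance $O(h_0)$. By rule (3), the distance of the foremost such follower falls by at least one every two steps. Thus $T=O(h_0)$, which is less than $h$.

Finally, let $T^0=\min_i\theta_i$. W.h.p. $T^0\le h/2$. With probability $1-\tilde O(\ell^{-1/2})$ there is no bad box within eight boxes of the door, and then $0\le T-T^0\le\ln^5\ell$. The complementary event contributes $\tilde O(h/\sqrt\ell)=\tilde O(1)$ to the mean. Since $V(N)=\mathbb E\min(T^0,\lfloor h\rfloor+1)$, the lemma follows. ∎

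Call the levels within $10h$ of a breakpoint an *edge zone*.

**Lemma 4.** W.h.p., for all $0\le s\le r\le\ell$,
$$\tau Z(s,r)-\int_s^r\rho=\begin{cases}\tilde O(\sqrt{r-s+1})&\text{if }[s,r]\text{ avoids the edge zones},\\ \tilde O(\sqrt\ell)&\text{in all cases}.\end{cases}\tag{7}$$
Moreover, $N^{-1}\sum_n\mathbb E R_n=m+\tilde O(1)$.

*Proof.* We prove the bounds for all times $t\le h$ simultaneously, which covers the random time $T$. The second bound in (7) holds initially by Hoeffding's inequality. It persists because $\rho$ is bounded and each level changes by at most $h$.

Next consider the free paths. Equality holds in (4) at sites more than $h+1$ inside the room, and the probability is zero more than $h$ outside it. A level outside the edge zones has only $O(h)$ sites in the remaining band. Hence
$$\mathbb P(d(Y_i(t))=r)=[n(r)+O(h)]/A .$$
Bernstein's inequality now gives the first bound for free paths. The accumulated bias is $O((r-s+1)h/\ell)$, which lies within that bound.

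Call a walker *exceptional* if he starts within $h+1$ of the wall or within six boxes of a bad box. All other walkers follow their free paths. An exceptional walker can alter the count only if his initial level is within $h+1$ of $s$ or $r$. Those starting sites lie in $O(\ell/h)$ boxes. Only $O(1)$ of these boxes are near the wall, and by Lemma 2(a) only $\tilde O(1)$ are near a bad box. The count therefore changes by $\tilde O(1)$, which proves (7).

In the whole room there are $\tilde O(\sqrt\ell)$ exceptional walkers. Each deviates from his free path by at most $2h$, so together they change the average level by $\tilde O(1)$.

The free displacement $\xi$ is symmetric in law and independent of the start $X$. The expression $d(X+\xi)+d(X-\xi)-2d(X)$ is $O(h)$, and it vanishes unless $X$ is within $2h$ of a diagonal through the door. The mean change of level is thus $O(h^2/\ell)$. By Hoeffding's inequality, the average change over all walkers differs from this mean by $\tilde O(h/\sqrt N)=\tilde O(1)$. ∎

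### D. Proof of Theorem 1

Equations (3) and (7) give $w_n=w(R_n)+\tilde O(\sqrt\ell)$ w.h.p. Hence
$$t_n=R_n+w(R_n)+\tilde O(\sqrt\ell)\quad\text{for all }n.\tag{8}$$
The function $r+w(r)$ has a bounded Lipschitz constant. Summation by parts with (7) shows that the average of (8) is $m+\Delta+\tilde O(\sqrt\ell)$. Since $\rho$ is bounded below just under $r=\ell$, Eq. (7) also gives $R_N=\ell+\tilde O(\sqrt\ell)$. This yields the formula for $t_N$. ∎

Equation (8) also determines the limiting distribution of the escape times. On the scale $\ell$, it is the law of $r+w(r)$, where $r$ has density $n(r)/A$.

### E. Proof of Theorem 2

Write $N=(1+\varepsilon)N_c$ and $\varepsilon_+=\max(\varepsilon,0)$. Put $\gamma=n_*^3/(6\sigma^2A)$, which is of order $\ell$. We first show that, for $N\ge c_1\ell$ and $\varepsilon\le\ell^{-1/7}$,
$$\bar t(N)=m+V(N)+\gamma\varepsilon_+^3+\tilde O\!\left(1+\sqrt{\ell\varepsilon_+^3}+\ell\varepsilon_+^4\right).\tag{9}$$
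By (2) and Lemmas 3 and 4, it suffices to evaluate the average of $w_n$. We may assume $\varepsilon\ge0$, because the upper bounds below for $\varepsilon=0$ also hold for any smaller load.

Choose a small $c>0$ such that $r_*-3c\ell$ lies in the linear piece of $n$ that ends at $r_*$. Let $I=[r_*-c\ell,r_*)$. Outside $I$ we have $\rho\le1-c'$ for a constant $c'>0$. On the linear piece,
$$\rho(r)=1+gz,\qquad z=r-r_*+\varepsilon/g,\qquad g=(1+\varepsilon)\sigma/n_* .$$
Every integral of $\rho-1$ over an interval is at most $\varepsilon^2/(2g)$. By (3) and (7), every $w_n$ is therefore $\tilde O(Q)$, where $Q=\sqrt\ell+\ell\varepsilon^2$.

*Levels outside $I$ or in an edge zone.* Let $r$ be outside $I$ and outside the zones. If $[s,r]$ avoids the zones and has length $y$, the upper bracket in (3) is at most $-c'y+\tilde O(\sqrt{y+1})$, hence at most $\tilde O(1)$.

If $[s,r]$ meets a zone, the bracket is at most $\tilde O(Q)-c'y'$, where $y'$ is the distance from $r$ to the nearest zone below it. Longer waits than $\tilde O(1)$ thus occur only in a zone or within $\tilde O(Q)$ above one. Those levels hold $\tilde O(Q)$ walkers. The total contribution to the average is $\tilde O(1+Q^2/\ell)=\tilde O(1+\ell\varepsilon^4)$.

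*The remaining levels of $I$.* Values $s<r_*-2c\ell$ make the brackets negative, since $Q\le2\ell^{5/7}$. For the other values, both brackets in (3) equal
$$gzy-\tfrac12gy^2+\tilde O(\sqrt{y+1}),\qquad y=r-s .$$
For $z\ge0$, write the first two terms as $\frac12gz^2-\frac12g(y-z)^2$ and use $\sqrt y\le\sqrt z+\sqrt{|y-z|}$. For $z<0$, drop either of the two negative terms. Maximizing over $y$ gives
$$w_n=\begin{cases}\frac12gz^2+\tilde O(\sqrt z+\ell^{1/3}),&z\ge0,\\[2pt] \tilde O(\min(\ell^{1/3},\ \ell/|z|)),&z<0.\end{cases}$$
Each level holds $\tilde O(1)$ walkers, so the errors sum to $\tilde O(\ell+\varepsilon\ell^{4/3}+(\varepsilon\ell)^{3/2})$. The middle term is bounded by the sum of the other two.

Summation by parts with (7) replaces the sum of the main terms by an integral, within the same error. Extending the integral through the edge zone costs $O(h\ell\varepsilon^2)=\tilde O(Q^2)$. The resulting contribution to the average is
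$$\frac1{\tau N}\int_0^{\varepsilon/g}(1+gz)\,\frac{gz^2}{2}\,dz=\gamma\varepsilon^3\,[1+O(\varepsilon)].$$
This proves (9).

By (5), $V(N_c)=(1+o(1))B$, so $\bar t(\lfloor N_c\rfloor)=m+(1+o(1))B$. We now exclude the values of $N$ that (9) does not cover.

*Large crowds.* For $N\ge3\ell$, the bound $\bar t\ge\tau(N-1)/2$ suffices. For $N\le3\ell$ and $\varepsilon>\ell^{-1/7}$, monotonicity shows that $\Delta$ is at least a constant times $\ell^{4/7}$. Theorem 1 then excludes $N$.

*Small crowds.* Put $s=\lceil8B\rceil$, which is of order $\sqrt\ell$. Let $N\le c_1\ell$ with $c_1$ small, and fix a walker $i$. By a union bound, the following hold together with probability at least $3/4$:

- nobody starts within $s$ of the door;
- nobody else starts within $2s+2$ of walker $i$;
- walker $i$ starts more than $s$ from the wall.

On this event he follows his free path for $s$ steps. Convexity of $d$ and symmetry of the displacement give $d(Y_i(s))\ge d(Y_i(0))$ with probability at least $1/2$. His escape time is never below his initial level, and with probability at least $1/4$ it exceeds that level by $s$ or more. Hence $\bar t\ge m+2B$, which excludes $N$.

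*The minimum.* In the remaining range, $\varepsilon\le0$ gives $\bar t\ge m+V(N_c)-\tilde O(1)$, since $V$ decreases. For $0\le\varepsilon\le\ell^{-1/7}$, Eqs. (5) and (9) give
$$\bar t(N)-m-V(N_c)=-(1+o(1))\tfrac12B\varepsilon+\gamma\varepsilon^3+o(\ell^{1/4}+\ell\varepsilon^3).$$
The function $-\frac12B\varepsilon+\gamma\varepsilon^3$ has its unique minimum at $\sqrt{B/(6\gamma)}=\varepsilon_*$. Its value there is $-B\varepsilon_*/3$, which is of order $\ell^{1/4}$. Rescaling $\varepsilon$ by $\ell^{-1/4}$ shows that every minimizer has $\varepsilon=(1+o(1))\varepsilon_*$. ∎

**The remaining update rules.** For $\tau=1$ with an arbitrary order of turns, Lemma 1 places $\bar t$ between the expressions for $\tau=1$ and $\tau=2$. The upper one equals $m+V(N_c/2)+\tilde O(1)$ at $N=\lfloor N_c/2\rfloor$. For any fixed $\eta>0$, the estimates above make $\bar t$ larger than this when $N\le(\frac12-\eta)N_c$ or $N\ge(1+\eta)N_c$. Thus
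$$\tfrac12-o(1)\le N^*/N_c\le1+o(1).$$

## IV. Rooms with Several Doors

Now place $k$ doors at fixed, distinct relative positions on the walls, away from the corners. Everybody heads for the first door discovered and ignores the others, as in scenario A of Ref. [5]. Ties are broken arbitrarily. Let $\bar t_j$ be the mean escape time when only door $j$ exists.

**Theorem 3.** For $c_1\ell\le N\le c_2\ell$, each door is selected with probability $1/k+\tilde O(\ell^{-1/2})$, and
$$\bar t=\frac1k\sum_{j=1}^k\bar t_j+\tilde O(\sqrt\ell).$$
The same averaging law holds for the overall evacuation time $\mathbb E\,t_N$.

*Proof.* Use the same search process for all doors. By Lemma 3, w.h.p. the discovery occurs by time $h$. Equation (7) holds for each door at all such times. Hence, w.h.p., if door $j$ is selected, the average and the last escape time equal their single-door expectations up to $\tilde O(\sqrt\ell)$.

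Let $T_j^0$ be the first arrival of a solitary path at door $j$. Up to time $h$, a walker can reach at most one door, and the law (6) is the same for every door. The variables $\min(T_j^0,h+1)$ are therefore exchangeable.

By (6), the probability that two of the $T_j^0$ are at most $h$ and differ by at most $\ln^5\ell$ is
$$\tilde O\!\left(N^2\,\frac{h^2}{A}\,\frac hA\right)=\tilde O(\ell^{-1/2}).$$
The probability of a bad box near a door obeys the same bound, and w.h.p. $\min_jT_j^0\le h/2$. Outside these exceptions, Lemma 2(b) shows that the selected door is the one with the smallest $T_j^0$. This proves the selection probabilities. The single-door times are $O(\ell)$, so averaging gives the theorem. ∎

It follows that $\bar t\ge\min_j\bar t_j-\tilde O(\sqrt\ell)$. For two doors in mirror positions, the relative gain over one door tends to zero. Whenever the single-door values differ at leading order, the room is evacuated more slowly than with its best door alone.

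For an example, take a room of size $2a\times a$ with $c_1a\le N\le a/(2\tau)$. For a door in the middle of a wall, integration gives $m=\ell/2+r_*^2/(6\ell)+O(1)$, and in this range $\Delta$ is negligible. To leading order, a door on a long wall gives $\bar t_1=2a/3$, and a door on a short wall gives $\bar t_2=49a/48$. Adding the second door to the first thus multiplies the mean escape time by
$$\frac{\frac12\left(\frac23+\frac{49}{48}\right)}{\frac23}=\frac{81}{64}$$
in the limit, an increase of about 27%.

Simulations have shown that two closely spaced doors can also be harmful [16]. The present effect needs neither nearby doors nor a jam. It arises because all doors are equally easy to discover, although they are not equally near to the crowd.

## V. Summary

We have derived quantitative laws for the two effects reported in Ref. [5]. Once the door is known, the lattice gas has exactly the departure times of a single queue. The optimal crowd exceeds the jamming threshold $N_c$ by an explicit multiple of $N_c^{3/4}$, so it grows like the linear size of the room. Under herding, several doors give the average of the single-door escape times, and an extra door can slow the evacuation by a fixed factor.

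These results are asymptotic, and we report no new simulations or experiments. For the classroom of Ref. [5], a central door with $\tau=1$ gives $N_c\approx7$, while the simulations there show obstruction above about ten walkers. That room is too small for a quantitative test, since the correction $\varepsilon_*$ is not small. Our proofs also do not cover crowds that start in a central cluster, followers who merge on meeting, or random missteps after the discovery. These variants remain open.
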